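\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Dom}{\mathcal D}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\sub}[1]{\smallskip\noindent{\bf #1}}
\newenvironment{pf}{\noindent{\em Proof:}}{\hfill$\Box$\smallskip}
\def\tilde{\widetilde}

\begin{document}
\title[Inverse problems for Dirac operators]
{Inverse Problems for Dirac Operators:\\ a Short Proof of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\it
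Kurylev and Lassas proved that the Cauchy data of the hyperbolic Dirac
equation determine a compact Riemannian manifold with boundary, a Dirac
bundle with chirality over it, and the Dirac-type operator. We give a short
proof of this theorem in its full generality. Equal data produce a unitary
operator between the two $L^2$-spaces. This operator intertwines the
boundary distance functions, and is therefore a bundlemorphism. No
controllability theorem, focusing of waves or gluing of local
reconstructions is needed. Tataru's unique continuation theorem is not
assumed either: we derive the required form of it from the classical
Carleman estimate for the Laplacian. The inverse spectral theorem and the
index formula of Kurylev and Lassas are also obtained.}

\section{Introduction}

Boundary measurements of waves determine a Riemannian manifold up to an
isometry. For the scalar wave equation this was shown by the boundary
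control method \cite{Be1,BeKu}, see \cite{KKL} for an exposition. When the
waves are sections of an unknown vector bundle, one has to find the bundle
as well. Kurylev and Lassas \cite{KL} solved this problem for Dirac-type
operators. Later results concern the connection Laplacian \cite{KOP}, the
fractional Dirac operator on a closed manifold \cite{QU}, and the Dirac
equation at a fixed frequency with real-analytic coefficients \cite{Va}.

The proof in \cite{KL} computes inner products of waves from the data,
establishes global and local controllability, and introduces generalized
sources. With these it finds the boundary distance functions, focuses waves
to delta-distributions, and assembles the bundle from frames of
eigenfunctions of two boundary value problems. The proof in \cite{KOP} also
localizes waves and glues local reconstructions. Both rest on a version for
systems of Tataru's unique continuation theorem \cite{Ta,EINT}. Our aim is
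to prove the theorem of \cite{KL} without these constructions.

\sub{1.1.\ Formulation of the problem.}
Let $D$ be a Dirac-type operator on a bundle $V$ over a compact manifold
$M$ with boundary. We are given the boundary values of the solutions of
\begin{equation}\label{dyn}
(i\p_t+D)u=0
\end{equation}
which start from rest, and ask whether they determine $M$, $V$ and $D$.

Suppose that $D$ and $\tilde D$ have the same data. The proof has three
steps. First, their eigenfunctions can be matched so that the eigenvalues
and the boundary values agree. This defines a unitary operator $U$. Second,
the distance from a point $z\in\p M$ to the support of a section is the
time during which its evolution is not seen near $z$. Since $U$ preserves
this time, it intertwines the operators of multiplication by the distance
to $z$. Third, these distances generate $C(M)$, so $U$ acts pointwise.
Thus $U$ itself is the required bundlemorphism.

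Several ideas are borrowed. Boundary distance functions are due to Kurylev,
see \cite{KKL}. Treating them as operators which generate $C(M)$ is the idea
of Belishev's eikonal algebra \cite{Be2,BeDe}, developed there for the
scalar wave equation and for Maxwell's system. According to \cite{Va}, an
algebraic version of the boundary control method has also been applied to
the Hodge--Dirac operator; we have not seen that work. The passage between
dynamic and spectral data is classical in the scalar case \cite{KKLM}, and
reading the metric from the commutators $[D,f]$ is familiar from Connes
\cite{Co}. Our contribution is to combine these so that the bundle and all
structures on it come from one global operator, and to give a short proof
of the unique continuation theorem.

For the latter we use the Gaussian transform in time of Robbiano \cite{Ro}
and H\"ormander \cite{Ho2}, which leads to an elliptic equation. Those papers
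did not reach the sharp domain of uniqueness. Tataru \cite{Ta} reached it by
a Carleman estimate with a non-local weight, followed by a complex-analytic
argument, see also \cite{LL}. We observe that the ordinary elliptic estimate
suffices, if it is followed by a Laplace transform argument in the spirit of
Tataru's last step. We have not found this observation in the literature.

The paper is organized as follows. Section 2 contains the definitions and
the statements, and Section 3 deals with equation (\ref{dyn}). The operator
$U$ is constructed in Section 4, and the main theorem is proved in
Section 5. Sections 6 and 7, which are not needed for it, treat the spectral
problem and the index.

\section{Definitions and main results}

\sub{2.1.\ Definitions.}
Let $(M,g)$ be a smooth compact connected Riemannian manifold with
$\p M\neq\emptyset$, distance $d$, and interior unit normal $N$. A
{\it Dirac bundle} is a Hermitian bundle $V$ over $M$ with a skew-Hermitian
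Clifford action $\gamma$, $\gamma(v)^2=-|v|^2$, and a connection $\nabla$
compatible with both. A {\it chirality operator} $F$ is a parallel Hermitian
involution of $V$ which anticommutes with every $\gamma(v)$. A
{\it Dirac-type operator} is
\[
D=\sum_j\gamma(e_j)\nabla_{e_j}+Q,
\]
where $(e_j)$ is a local orthonormal frame and $Q$ is a smooth Hermitian
endomorphism anticommuting with $F$. Then $DF=-FD$, and
$[D,f]=\gamma(\nabla f)$ for scalar functions $f$. In a local trivialization
$D^2+\Delta_g$ is of the first order. We write $W=V|_{\p M}$ and denote the
inner product of $L^2(M,V)$ by $\ip{\cdot}{\cdot}$. Green's formula is
\begin{equation}\label{green}
\ip{Du}{v}-\ip{u}{Dv}=b(u,v):=-\int_{\p M}\langle\gamma(N)u,v\rangle\,dA_g.
\end{equation}

\sub{2.2.\ Self-adjoint operators.}
Let $P$ be an orthoprojector in $L^2(\p M,W)$ which is a classical
pseudodifferential operator of order zero with
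$P\gamma(N)=\gamma(N)(I-P)$. Thus $\gamma(N)$ interchanges $\Ran P$ and
$\Ker P$. Let $D_P$ be the restriction of $D$ to
\[
\Dom(D_P)=\{u\in H^1(M,V):\ P(u|_{\p M})=0\}.
\]
We call $P$ {\it admissible} if $D_P$ is self-adjoint and
\begin{equation}\label{reg}
u\in\Dom(D_P),\quad Du\in H^k\quad\Longrightarrow\quad u\in H^{k+1},
\qquad k=0,1,\dots
\end{equation}
By \cite[Thm.~1.5]{BrL} this holds whenever $P$ forms a Fredholm pair with
the Atiyah--Patodi--Singer projector, which is the class used in \cite{KL}.
For an admissible $P$ the graph norm on $\Dom(D_P)$ is equivalent to the
$H^1$-norm. Hence there is an orthonormal basis of smooth eigenfunctions,
$D_P\phi_k=\la_k\phi_k$, and the expansion of any element of $\Dom(D_P)$
converges in $H^1$.

\sub{2.3.\ Local boundary condition.}
The Hermitian involution $\Gamma=F\gamma(N)$ of $W$ anticommutes with
$\gamma(N)$, and with $\gamma(N)\gamma(\xi)$ for $\xi\in T\p M$. These are
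the standard conditions under which the local boundary condition
$P_\Gamma=\frac12(I+\Gamma)$ is self-adjoint and elliptic, hence admissible,
see \cite[Sect.~7]{BB}. We write $D_\Gamma$ for $D_{P_\Gamma}$.

\sub{2.4.\ Boundary data.}
The {\it Cauchy data set} $C_0(D)$ consists of the restrictions to
$\p M\times\R_+$ of the smooth solutions of (\ref{dyn}) in $M\times\R_+$
which vanish near $t=0$. The {\it boundary spectral data} of $D_P$ are the
pairs $(\la_k,\phi_k|_{\p M})$, $k\geq1$.

\sub{2.5.\ Main results.}
Consider two sets of the above objects, the second marked by tildes. Assume
that there are an isometry $\kappa:\p M\to\p\tilde M$ and a unitary bundle
isomorphism $K:W\to\tilde W$ covering $\kappa$, such that
\[
K\gamma(N)=\tilde\gamma(\tilde N)K,\qquad KF=\tilde FK.
\]
Every isomorphism of the induced bundle structures in the sense of
\cite{KL} has these properties. A {\it Dirac bundlemorphism} is a smooth
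unitary bundle isomorphism $L:V\to\tilde V$ which covers an isometry
$\ell:M\to\tilde M$ and satisfies
\[
\tilde\gamma(d\ell(v))=L\gamma(v)L^{-1},\qquad
\tilde F=LFL^{-1},\qquad \tilde D=LDL^{-1}.
\]
The main theorem is Theorem 2.9 of \cite{KL}.

\begin{theorem}\label{main1}
If $K(C_0(D))=C_0(\tilde D)$, then there is a Dirac bundlemorphism
$L:V\to\tilde V$ with $\ell|_{\p M}=\kappa$ and $L|_W=K$.
\end{theorem}

Its spectral counterpart is Theorem 2.10 of \cite{KL}.

\begin{theorem}\label{main2}
Let $P$ and $\tilde P$ be admissible for $D$ and $\tilde D$. Assume that
$\tilde\la_k=\la_k$ and $\tilde\phi_k\circ\kappa=K(\phi_k|_{\p M})$ for all
$k$. Then the conclusion of Theorem \ref{main1} holds, and
$\tilde P=KPK^{-1}$, $\tilde D_{\tilde P}=LD_PL^{-1}$.
\end{theorem}

From now on we identify the boundaries by $\kappa$, and the bundles over
them by $K$. Then $b$ and $P_\Gamma$ are the same for both operators.

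\section{Hyperbolic Dirac equation and unique continuation}

\sub{3.1.\ Basic properties.}
Let $P$ be admissible and let $f=Pf\in C_0^\infty(\p M\times\R,W)$. There is
a smooth solution $u^f$ of (\ref{dyn}), vanishing before the source $f$
starts to act, with $P(u^f|_{\p M})=f$. Indeed, extend $f$ to a smooth
section $E$ over $M\times\R$ with the same support in $t$, and put
\[
u^f=E+v,\qquad v(t)=\int_0^\infty e^{isD_P}h(t-s)\,ds,\qquad h=iDE-\p_tE.
\]
Integration by parts in $s$ shows that $v$ is a smooth function with values
in $\Dom(D_P)$ and $\p_tv=iD_Pv+h$. By (\ref{reg}) and induction, it is
smooth with values in every $H^k$.

For any solution $u^f$ with these properties, (\ref{green}) gives
\[
\p_t\ip{u^f}{\phi_k}=i\la_k\ip{u^f}{\phi_k}+i\,b(f(t),\phi_k),
\]
because $b$ vanishes on $\Ker P\times\Ker P$. So $u^f$ is unique. If
$f=\theta(t)f_0(x)$ and $\hat\theta(\la)=\int e^{-i\la t}\theta(t)\,dt$,
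then
\begin{equation}\label{series}
u^f(t)=i\sum_k e^{i\la_kt}\,\hat\theta(\la_k)\,b(f_0,\phi_k)\,\phi_k
\qquad\hbox{for }t>\max\supp\theta.
\end{equation}
For such $t$ we have $u^f(t)\in\Dom(D_P)$, so the series converges in $H^1$,
uniformly in $t$.

For $z\in\p M$ let $r_z(x)=d(x,z)$. The finite velocity of propagation
follows from the usual weighted estimate of Gaffney and Davies.

\begin{lemma}\label{speed}
If $\eta\in L^2(M,V)$ vanishes on $\{r_z<T\}$, then
$u(t)=e^{itD_\Gamma}\eta$ vanishes on $\{r_z<T-|t|\}$.
\end{lemma}

\begin{pf}
Let $\omega=e^{s(T-r_z)}$, $s>0$. Multiplication by this Lipschitz function
preserves $\Dom(D_\Gamma)$, since the boundary condition is local. For
initial data in $\Dom(D_\Gamma)$,
\[
\p_t(\omega u)=iD_\Gamma(\omega u)+is\,\gamma(\nabla r_z)\,\omega u,
\qquad|\nabla r_z|\leq1.
\]
Hence $\|\omega u(t)\|\leq e^{s|t|}\|\omega u(0)\|$, and by density this
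holds for all initial data. For our $\eta$ it gives
$\|e^{s(T-|t|-r_z)}u(t)\|\leq\|\eta\|$. Let $s\to\infty$.
\end{pf}

\sub{3.2.\ Unique continuation.}
A reader willing to quote Tataru's theorem for systems \cite{Ta,EINT} may
skip the proof of the next result.

\begin{theorem}\label{UCP}
Let $\Sigma\subset\p M$ be open and let $u$ be a smooth solution of
(\ref{dyn}) in $M\times(-T,T)$ which vanishes on $\Sigma\times(-T,T)$. Then
$u(x,0)=0$ whenever $d(x,\Sigma)<T$.
\end{theorem}

We use the classical elliptic Carleman estimate \cite[Thm.~8.3.1]{Ho1} in
the following form. Let $\Phi$ be a smooth real function near an interior
point $p$ of a Riemannian manifold, with $\nabla\Phi(p)\neq0$. Assume that,
at $p$,
\begin{equation}\label{sub}
\nabla^2\Phi(e,e)+\nabla^2\Phi(\xi,\xi)>0
\quad\hbox{for }e=\nabla\Phi/|\nabla\Phi|\hbox{ and all unit }\xi\perp e.
\end{equation}
Then $p$ has a neighborhood $O$ such that, for $w\in C_0^\infty(O)$ and
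$\tau\geq\tau_0$,
\begin{equation}\label{carl}
\tau^3\|e^{\tau\Phi}w\|^2+\tau\|e^{\tau\Phi}\nabla w\|^2
\leq C\|e^{\tau\Phi}\Delta w\|^2.
\end{equation}
We apply this on $M\times\R_\sigma$ with the metric $g+d\sigma^2$. Summing
over the components in a local trivialization and absorbing the lower order
terms, we obtain (\ref{carl}) for sections of $V$, with $\p_\sigma^2-D^2$ in
place of $\Delta$.

\begin{lemma}\label{local}
Let $u$ be a smooth solution of (\ref{dyn}) near $(x_0,t_0)\in\supp u$,
where $x_0$ is an interior point. Let $\psi(x)$ and $\beta(t)$ be smooth
real functions. If the restriction of $\beta-\psi$ to $\supp u$ has a local
minimum at $(x_0,t_0)$, then $|\nabla\psi(x_0)|\leq|\beta'(t_0)|$.
\end{lemma}

\begin{pf}
Suppose not. We shift the time, add constants to $\psi$ and $\beta$, and
multiply both by a positive number, so that
\[
t_0=0,\qquad\psi(x_0)=\beta(0)=0,\qquad|\beta'(0)|<1<|\nabla\psi(x_0)|.
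\]
Then $\psi\leq\beta$ on $\supp u$ near $(x_0,0)$.

{\it The weight.} For $\e>0$ put $a=\e\beta'(0)$, $q(t)=at+\frac12t^2$, and
\[
\Phi(x,\sigma)=\e\psi+\tfrac12\psi^2-\tfrac12\sigma^2
-\e\big(\sigma^2+d(x,x_0)^2\big).
\]
At $p=(x_0,0)$ we have $\Phi=0$, $\nabla\Phi=\e\nabla\psi$ and
$\nabla^2\Phi=d\psi\otimes d\psi-d\sigma\otimes d\sigma+O(\e)$. The sum in
(\ref{sub}) is therefore at least $|\nabla\psi(x_0)|^2-1-O(\e)$. Fix $\e$ so
small that (\ref{sub}) holds and $\beta'(0)^2+\e\beta''(0)<1-2\e$. As
$\e y+\frac12y^2$ increases near $y=0$, Taylor's formula gives
\[
\e\psi+\tfrac12\psi^2\leq\e\beta+\tfrac12\beta^2\leq q(t)-\e t^2
\quad\hbox{on }\supp u\hbox{ near }(x_0,0).
\]
Since $\operatorname{Re}q(t-i\sigma)=q(t)-\frac12\sigma^2$, on the same set
\begin{equation}\label{weight}
\Phi(x,\sigma)-\operatorname{Re}q(t-i\sigma)
\leq-\e\big(d(x,x_0)^2+\sigma^2+t^2\big).
\end{equation}

{\it The elliptic estimate.} Let $\chi(x,\sigma,t)$ be a cut-off function,
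equal to $1$ near $(x_0,0,0)$, with support so small that (\ref{carl}) and
(\ref{weight}) apply there. Let $v$ be either $\chi u$ or $\p_t(\chi u)$,
and put
\[
w(x,\sigma)=\int e^{-\tau q(t-i\sigma)}\,v(x,\sigma,t)\,dt.
\]
The kernel is annihilated by $\p_\sigma+i\p_t$, and $D$ does not depend on
$t$. Integrating by parts, we get
\[
(\p_\sigma^2-D^2)w=\int e^{-\tau q(t-i\sigma)}R\,dt,\qquad
R=\big((\p_\sigma+i\p_t)^2-D^2\big)v.
\]
The section $R$ does not depend on $\tau$ and is supported in
$\supp(\chi u)$. By (\ref{dyn}) it vanishes near $(x_0,0,0)$. Hence, by
(\ref{weight}), the right side of (\ref{carl}) is $O(e^{-4\delta\tau})$ for
some $\delta>0$. In a neighborhood of $p$ we have $\Phi\geq-\delta$, so the
$H^1$-norm of $w$ there is $O(e^{-\delta\tau})$. Taking the trace on
$\sigma=0$ and writing $v(t)=v(\cdot,0,t)$, we find a neighborhood $B$ of
$x_0$ such that
\begin{equation}\label{laplace}
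\Big\|\int e^{-\tau q(t)}v(t)\,dt\Big\|_{L^2(B)}\leq Ce^{-\delta\tau},
\qquad\tau\geq\tau_0.
\end{equation}

{\it The support.} We use Phragm\'en's discontinuous factor, cf.\ \cite{Mi}.
For $s<\delta$,
\[
\int\Big(1-\exp\big(-e^{\tau(s-q(t))}\big)\Big)v(t)\,dt
=\sum_{k\geq1}\frac{(-1)^{k-1}}{k!}\,e^{k\tau s}\int e^{-k\tau q(t)}v(t)\,dt.
\]
Let $\tau\to\infty$. By (\ref{laplace}) the right side tends to zero in
$L^2(B)$, while the left side tends to $\int_{\{q<s\}}v\,dt$. So this
integral vanishes in $B$ for all $s<\delta$. The non-empty sets $\{q<s\}$
are all the intervals centered at $-a$ which lie strictly inside
$J=\{q<\delta\}$. The choice $v=\chi u$ thus shows that
$(\chi u)|_{\sigma=0}$ is odd about $t=-a$ on $B\times J$. The choice
$v=\p_t(\chi u)$ shows that it is even. Hence it vanishes on $B\times J$.
Since $0\in J$, this contradicts $(x_0,0)\in\supp u$.
\end{pf}

\noindent{\em Proof of Theorem \ref{UCP}:}
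By continuity it suffices to consider an interior point $x_1$ with
$d(x_1,z)<T$ for some $z\in\Sigma$. Enlarge the interior of $M$ by a small
coordinate ball around $z$, and extend $g$, $V$ and $D$ to the resulting
open manifold $M'$. The Clifford relations can be kept, because in frames
parallel along the normal geodesics the matrices $\gamma(e_j)$ do not depend
on the normal variable. As $\gamma(N)$ is invertible, (\ref{dyn}) shows that
$u$ vanishes to infinite order on $\Sigma\times(-T,T)$. Its extension by
zero is thus a smooth solution in $M'\times(-T,T)$.

Choose a smooth unit speed path $c:[0,T_1]\to M'$ with $c(0)\notin M$,
$c(T_1)=x_1$ and $T_1<T$. Suppose that $(x_1,0)\in\supp u$. Take
$0<\e<T-T_1$ and $\beta(t)=(t^2+\e^2)^{1/2}$. As in the doubling of
variables for viscosity solutions, consider
\[
\Theta(s,x,t)=s+m\,d(x,c(s))^2+\beta(t)
\qquad\hbox{on }[0,T_1]\times\supp u,
\]
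where $m$ is large and $d$ is now the distance in $M'$. We have
$\Theta(T_1,x_1,0)=T_1+\e$. On the set $\{\Theta\leq T_1+\e\}$,
\[
|t|\leq T_1+\e<T,\qquad d(x,c(s))^2\leq T/m.
\]
For large $m$ this set is therefore compact, and $d(x,c(s))^2$ is smooth
near it. Also $s>0$ on it, since $u=0$ for $x$ near $c(0)$.

Let $(s_0,x_0,t_0)$ minimize $\Theta$, and put $\psi(x)=-m\,d(x,c(s_0))^2$.
Since $s_0>0$, we have $\p_s\Theta\leq0$ at this point, whence
\[
|\nabla\psi(x_0)|=2m\,d(x_0,c(s_0))\geq1>|\beta'(t_0)|.
\]
But $\beta-\psi$ attains its minimum over $\supp u$ at $(x_0,t_0)$. This
contradicts Lemma \ref{local}.\hfill$\Box$\smallskip

Applying the theorem to $e^{i\la t}\phi$ with $T$ large, we recover a
classical fact.

\begin{corollary}\label{eig}
If $\phi$ is smooth, $D\phi=\la\phi$ and $\phi|_{\p M}=0$, then $\phi=0$.
\end{corollary}

\section{Boundary data and the unitary operator}

In this section $P$ is admissible for both $D$ and $\tilde D$. For Theorem
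\ref{main1} only $P=P_\Gamma$ is needed.

\begin{lemma}\label{data}
If $C_0(D)=C_0(\tilde D)$, then the eigenfunctions can be chosen so that
$D_P$ and $\tilde D_P$ have the same boundary spectral data.
\end{lemma}

\begin{pf}
Fix $\la\in\R$, and let $R_\la:\Ker(D_P-\la)\to\Ker P$ be the restriction to
$\p M$. Take $f=\theta(t)f_0$, where $f_0=Pf_0$ is smooth,
$\theta\in C_0^\infty(\R_+)$ and $\hat\theta(\la)\neq0$. By the assumption,
$u^f$ and $\tilde u^f$ have the same boundary values. By (\ref{series}), the
mean value of $e^{-i\la t}u^f(t)|_{\p M}$ as $t\to\infty$ equals
\[
i\hat\theta(\la)\sum_{\la_k=\la}b(f_0,\phi_k)\,\phi_k|_{\p M}
=-i\hat\theta(\la)\,R_\la R_\la^*\,\gamma(N)f_0.
\]
The sections $\gamma(N)f_0$ are dense in $\Ker P$, so
$R_\la R_\la^*=\tilde R_\la\tilde R_\la^*$. By Corollary \ref{eig}, $R_\la$
and $\tilde R_\la$ are injective, so their adjoints are onto. Hence
$U_\la:R_\la^*h\mapsto\tilde R_\la^*h$ is a well-defined unitary map between
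the eigenspaces, and $\tilde R_\la U_\la=R_\la$. Take
$\tilde\phi_k=U_{\la_k}\phi_k$.
\end{pf}

\begin{lemma}\label{unitary}
Let $D_P$ and $\tilde D_P$ have the same boundary spectral data, and define
a unitary operator by $U\phi_k=\tilde\phi_k$. Then

1. $UD_P=\tilde D_PU$, and $(Uv)|_{\p M}=v|_{\p M}$ for $v\in\Dom(D_P)$.

2. $U$ maps $C^\infty(M,V)$ onto $C^\infty(\tilde M,\tilde V)$, and
$UDu=\tilde DUu$ for all smooth $u$.
\end{lemma}

\begin{pf}
Claim 1 holds because the eigenfunction expansions converge in $H^1$. Let
$u$ be smooth, and let $\tilde u$ be any smooth section of $\tilde V$ with
the same boundary values. For $v\in\Dom(D_P)$, claim 1 and (\ref{green})
give
\begin{align*}
\ip{Uu}{\tilde D_PUv}&=\ip{u}{Dv}=\ip{UDu}{Uv}-b(u,v),\\
\ip{\tilde u}{\tilde D_PUv}&=\ip{\tilde D\tilde u}{Uv}-b(u,v).
\end{align*}
Subtracting and using the self-adjointness of $\tilde D_P$, we obtain
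\begin{equation}\label{diff}
Uu-\tilde u\in\Dom(\tilde D_P),\qquad
\tilde D(Uu-\tilde u)=UDu-\tilde D\tilde u.
\end{equation}
Thus $\tilde DUu=UDu$. If $U$ maps all smooth sections to $H^k$, then by
(\ref{diff}) and (\ref{reg}) it maps them to $H^{k+1}$. So it preserves
smoothness, and by symmetry so does $U^{-1}$.
\end{pf}

\section{Reconstruction of the manifold and the bundle.
Proof of Theorem \ref{main1}}

By Lemma \ref{data} we may assume that $D_\Gamma$ and $\tilde D_\Gamma$ have
the same boundary spectral data, and this is all that we use below. Let $U$
be the corresponding operator of Lemma \ref{unitary}.

\sub{5.1.\ Boundary distance functions.}
We identify a function with the operator of multiplication by it.

\begin{lemma}\label{eikonal}
$Ur_z=\tilde r_zU$ for every $z\in\p M$.
\end{lemma}

\begin{pf}
For $\eta\in L^2(M,V)$ and $\theta\in C_0^\infty(\R)$ put
$\eta_\theta=\int\theta(t)e^{itD_\Gamma}\eta\,dt$. This section lies in the
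domain of every power of $D_\Gamma$, so it is smooth. We claim that, for
$T>0$, the following are equivalent:

(a) $\eta=0$ on $\{r_z<T\}$.

(b) For each $0<T'<T$ there is a neighborhood $\Sigma\subset\p M$ of $z$
such that $\eta_\theta|_\Sigma=0$ for all $\theta\in C_0^\infty(-T',T')$.

\noindent
By Lemma \ref{speed}, (a) implies (b) with $\Sigma=\p M\cap\{r_z<T-T'\}$.
Assume (b), and let $\theta\in C_0^\infty(-\e,\e)$, $\e<T'$. The smooth
solution $e^{itD_\Gamma}\eta_\theta=\eta_{\theta(\cdot-t)}$ vanishes on
$\Sigma$ for $|t|<T'-\e$. By Theorem \ref{UCP}, $\eta_\theta=0$ on
$\{r_z<T'-\e\}$. Letting $\theta$ tend to the delta-distribution and
$T'\to T$, we obtain (a).

By claim 1 of Lemma \ref{unitary}, $(U\eta)_\theta=U\eta_\theta$ has the
same boundary values as $\eta_\theta$. So (b), and with it (a), holds for
$\eta$ if and only if it holds for $U\eta$. As $U$ is unitary, this means
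that
\[
U\,1_{\{r_z\geq T\}}=1_{\{\tilde r_z\geq T\}}\,U.
\]
It remains to integrate over $T\in(0,\infty)$.
\end{pf}

The functions $r_z$ separate the points of $M$. Indeed, if
$z\mapsto r_z(x)$ attains its minimum $s$ at $z_0$, then $x$ is the endpoint
of the normal geodesic of length $s$ from $z_0$. By the Stone--Weierstrass
theorem, the polynomials in the $r_z$ are dense in $C(M)$, and likewise for
$\tilde M$. The map $f\mapsto U^{-1}fU$ takes a polynomial in the
$\tilde r_z$ to the same polynomial in the $r_z$. It preserves the operator
norm, which is the supremum norm. Hence it is an isomorphism of the algebra
$C(\tilde M)$ onto $C(M)$. Every such isomorphism is the composition with a
homeomorphism $\ell:M\to\tilde M$, so that
\begin{equation}\label{module}
U\big((f\circ\ell)\,u\big)=f\,Uu,\qquad f\in C(\tilde M),\ u\in L^2(M,V).
\end{equation}
Since $\tilde r_z(\ell(z))=r_z(z)=0$, the map $\ell$ is the identity on
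$\p M$.

\sub{5.2.\ The bundle and the operators on it.}
If $f$ and $u$ are smooth, so is $(f\circ\ell)u=U^{-1}(fUu)$, by claim 2 of
Lemma \ref{unitary}. Taking $u$ non-zero at a given point, we see that
$f\circ\ell$ is smooth, up to the boundary. By symmetry, $\ell$ is a
diffeomorphism. By (\ref{module}), $U$ is then an isomorphism between the
modules of smooth sections. Therefore
\[
(Uu)(\ell(x))=L\,u(x)
\]
for a smooth bundle isomorphism $L:V\to\tilde V$ covering $\ell$, and
$\tilde D=LDL^{-1}$.

Commuting the last identity with $f\in C^\infty(\tilde M,\R)$, we get
\[
\tilde\gamma(\tilde\nabla f)=L\,\gamma(\nabla(f\circ\ell))\,L^{-1}.
\]
Squaring gives $|\tilde\nabla f|\circ\ell=|\nabla(f\circ\ell)|$. So $\ell$
is an isometry, and $\tilde\gamma(d\ell(v))=L\gamma(v)L^{-1}$. As $\ell$
preserves the volume and $U$ is unitary, $L$ is unitary on each fiber.

On the subbundle $\Ker P_\Gamma\subset W$ we have $L=I$, by claim 1 of
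Lemma \ref{unitary}. Since $d\ell(N)=\tilde N$, the map $L|_W$ commutes with
$\gamma(N)$, which takes $\Ker P_\Gamma$ onto $\Ran P_\Gamma$. Hence
$L|_W=I$.

Finally, the endomorphism $G=L^{-1}\tilde FL-F$ vanishes on $\p M$ and
anticommutes with $D$. Thus $D(G\phi_k)=-\la_kG\phi_k$ and
$G\phi_k|_{\p M}=0$. By Corollary \ref{eig}, $G\phi_k=0$ for all $k$, that
is, $G=0$. This proves Theorem \ref{main1}.\hfill$\Box$

\section{Inverse spectral problem. Proof of Theorem \ref{main2}}

The boundary values of the elements of $\Dom(D_P)$ are dense in $\Ker P$.
Hence so is the span of the $\phi_k|_{\p M}$, and therefore $P=\tilde P$.
Let $U$ be given by Lemma \ref{unitary}. We show that it preserves the
boundary values of every smooth section $u$. For this we use only the
leading term of the WKB expansion of \cite[Sect.~9]{KL}.

Let $f=P(u|_{\p M})$ and $\rho=d(\cdot,\p M)$. Extend $f$ to a smooth
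section $a_0$ supported in a thin collar of $\p M$, and put
\[
a=(1+i\gamma(\nabla\rho))a_0,\qquad u_\tau=e^{-\tau\rho}a.
\]
Then $u_\tau|_{\p M}=f+i\gamma(N)f$, so $u-u_\tau\in\Dom(D_P)$. Since
$\gamma(\nabla\rho)a=-ia$,
\[
(D-i\tau)u_\tau=e^{-\tau\rho}Da\to0\quad\hbox{in }L^2
\quad\hbox{as }\tau\to\infty.
\]
Define $\tilde u_\tau$ in the same way from the same $f$. By (\ref{diff}),
$w_\tau=Uu_\tau-\tilde u_\tau$ lies in $\Dom(\tilde D_P)$ and
\[
\|\tilde Dw_\tau\|^2+\tau^2\|w_\tau\|^2=\|(\tilde D_P-i\tau)w_\tau\|^2\to0.
\]
So $w_\tau\to0$ in $H^1$. Applying claim 1 of Lemma \ref{unitary} to
$u-u_\tau$, we get
\[
(Uu)|_{\p M}-u|_{\p M}=w_\tau|_{\p M}\to0,
\]
as required.

It follows that $U$ maps an orthonormal eigenbasis of $D_\Gamma$ to one of
$\tilde D_\Gamma$, with the same eigenvalues and boundary values. Section 5
now provides $L$. As $L|_W=I$ and $P=\tilde P$, also
$\tilde D_{\tilde P}=LD_PL^{-1}$.\hfill$\Box$

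\section{Index formula}

For completeness we derive Theorem 2.6 of \cite{KL}. Here we follow that
paper in using identities of Blagovestchenskii's type. Let $P$ be
admissible, and let $\Lambda_Pf=u^f|_{\p M\times\R}$ be the response
operator. It commutes with time translations.

\begin{theorem}
The operator $\Lambda_P$ and the structures on $\p M$ determine explicitly a
Hilbert space $\mathcal F$, orthoprojectors $B_\pm$ and an operator $\p_t$
in it, such that $(\mathcal F,B_\pm,-i\p_t)$ is unitarily equivalent to
$(L^2(M,V),\frac12(I\pm F),D_P)$. In particular, $F$ preserves $\Dom(D_P)$
if and only if $B_+$ preserves $\Dom(\p_t)$. In that case the part $D_P^+$
of $D_P$ acting from $\Ker(F-I)$ to $\Ker(F+I)$ has the same index as
$\p_t:B_+\Dom(\p_t)\to B_-\mathcal F$.
\end{theorem}

\begin{pf}
Consider sources $f,h$ supported in $t<0$. Both $u^f(t)$ and $Fu^f(-t)$
solve (\ref{dyn}), so (\ref{green}) gives
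\begin{align*}
\ip{u^f(0)}{u^h(0)}
&=i\int_{-\infty}^0b\big(\Lambda_Pf(t),\Lambda_Ph(t)\big)\,dt,\\
\ip{Fu^f(0)}{u^h(0)}
&=i\int_{-\infty}^0b\big(F\Lambda_Pf(-t),\Lambda_Ph(t)\big)\,dt.
\end{align*}
Let $\mathcal F$ be the completion of the space of these sources with
respect to the first form, modulo its kernel. Then $S:f\mapsto u^f(0)$
extends to an isometry of $\mathcal F$ into $L^2(M,V)$.

Let $\eta$ be orthogonal to the range of $S$, which contains $u^f(t)$ for
all $t\geq0$. Averaging (\ref{series}) as in Lemma \ref{data}, we see that
the projection of $\eta$ on each eigenspace has zero boundary values. By
Corollary \ref{eig}, $\eta=0$. So $S$ is unitary. The second form determines
$B_\pm=\frac12S^{-1}(I\pm F)S$. The shifts $f\mapsto f(\cdot+t)$, $t\geq0$,
correspond under $S$ to $e^{itD_P}$, so their generator is
$\p_t=iS^{-1}D_PS$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{BB} C. B\"ar, W. Ballmann, Boundary value problems for elliptic
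differential operators of first order, Surv. Differ. Geom. 17 (2012), 1--78.

\bibitem{Be1} M. Belishev, An approach to multidimensional inverse problems
for the wave equation, Dokl. Akad. Nauk SSSR 297 (1987), 524--527.

\bibitem{Be2} M. Belishev, Geometrization of rings as a method for solving
inverse problems, in: Sobolev Spaces in Mathematics III, Springer, 2009.

\bibitem{BeDe} M. Belishev, M. Demchenko, Elements of noncommutative
geometry in inverse problems on manifolds, J. Geom. Phys. 78 (2014), 29--47;
arXiv:1306.3040.

\bibitem{BeKu} M. Belishev, Y. Kurylev, To the reconstruction of a
Riemannian manifold via its spectral data (BC-method), Comm. PDE 17 (1992),
767--804.

\bibitem{BrL} J. Br\"uning, M. Lesch, On boundary value problems for Dirac
type operators. I, J. Funct. Anal. 185 (2001), 1--62.

\bibitem{Co} A. Connes, Noncommutative Geometry, Academic Press, 1994.

\bibitem{EINT} M. Eller, V. Isakov, G. Nakamura, D. Tataru, Uniqueness and
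stability in the Cauchy problem for Maxwell and elasticity systems, Stud.
Math. Appl. 31, North-Holland, 2002, 329--349.

\bibitem{Ho1} L. H\"ormander, Linear Partial Differential Operators,
Springer, 1963.

\bibitem{Ho2} L. H\"ormander, A uniqueness theorem for second order
hyperbolic differential equations, Comm. PDE 17 (1992), 699--714.

\bibitem{KKL} A. Katchalov, Y. Kurylev, M. Lassas, Inverse Boundary Spectral
Problems, Chapman \& Hall/CRC, 2001.

\bibitem{KKLM} A. Katchalov, Y. Kurylev, M. Lassas, N. Mandache, Equivalence
of time-domain inverse problems and boundary spectral problems, Inverse
Problems 20 (2004), 419--436.

\bibitem{KL} Y. Kurylev, M. Lassas, Inverse problems and index formulae for
Dirac operators, Adv. Math. 221 (2009), 170--216. The numbering refers to
arXiv:math/0501049.

\bibitem{KOP} Y. Kurylev, L. Oksanen, G. Paternain, Inverse problems for the
connection Laplacian, J. Differential Geom. 110 (2018), 457--494.

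\bibitem{LL} C. Laurent, M. L\'eautaud, Lectures on unique continuation for
waves, arXiv:2307.02155.

\bibitem{Mi} J. Mikusi\'nski, Operational Calculus, Pergamon Press, 1959.

\bibitem{QU} H. Quan, G. Uhlmann, The Calder\'on problem for the fractional
Dirac operator, Math. Res. Lett. 31 (2024), 279--302.

\bibitem{Ro} L. Robbiano, Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des
solutions des probl\`emes hyperboliques, Comm. PDE 16 (1991), 789--800.

\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between
H\"ormander's theorem and Holmgren's theorem, Comm. PDE 20 (1995), 855--884.

\bibitem{Va} C. Valero, The Calder\'on problem for harmonic spinors,
arXiv:2610.03116.

\end{thebibliography}
\end{document}
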